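\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\RP{\mathbb{RP}^1}
\def\dd{\partial}
\def\Ga{\alpha}
\def\Gb{\beta}
\def\Ge{\varepsilon}
\def\GG{\Gamma}
\def\Go{\omega}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\one{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Quantization of Poisson structures and rigidity of the angle form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformation quantization, Poisson structures, configuration
spaces, hidden faces, vanishing lemma}
\subjclass[2020]{Primary: 53D55; Secondary: 55R80}

\begin{abstract}
The weights in Kontsevich's star product are built from the standard
angle form on a circle. Polyak showed that for linear Poisson structures
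this form may be replaced by any 1-form of integral one, and conjectured
the same for all Poisson structures. We determine the smooth real 1-forms
for which this is true. They are exactly the images of the standard form
under linear transformations of the plane; every other form gives a
non-associative product for some symplectic structure. In particular, we
obtain a converse to Kontsevich's vanishing lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kontsevich's quantization and 1-forms on the circle}
Kontsevich's star product \cite{Ko} on $\R^d$ is a sum over graphs. The
weight of a graph is an integral over a configuration space of points in
the upper half-plane, in which each edge contributes the pull-back of
$d\theta/2\pi$ by an angle map. Replacing $d\theta/2\pi$ by another 1-form
$\Go$ on $S^1$ with $\int\Go=1$ gives a bilinear operation $*_\Go$.

Polyak \cite{Po} proved that $*_\Go$ is associative for every $\Go$ if the
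Poisson structure is linear. He conjectured that linearity is not needed.
What has to be controlled are the hidden faces of the configuration
spaces, where three or more points collide inside the half-plane. For
$d\theta/2\pi$ their weights are zero by the vanishing lemma
\cite[Lemma 6.6]{Ko}.

Later work showed that some restriction on $\Go$ is necessary. Shoikhet
\cite{Sh} considered a propagator which kills all graphs with oriented
cycles, and found that its hidden faces deform the Schouten bracket into a
different $L_\infty$ structure. Merkulov \cite{Me} attached such a
structure to an arbitrary form on the circle. Dito \cite{Di} and
Willwacher \cite{Wi} proved that a universal star product must contain
graphs with oriented cycles, which excludes the forms giving these graphs
zero weight. On the positive side, the vanishing lemma has a version for
the logarithmic propagator \cite{ARTW}, but this propagator is complex,
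singular, and not pulled back from a circle. We know of no earlier result
that settles the question for the remaining forms, for example for the
positive forms invariant under the antipodal map.

\subsection{Main results and the organization of the paper}
We regard $S^1$ as the set of rays in $\R^2$, and call a form
\emph{elliptic} if it equals
$$\frac{\sqrt{\det q}}{2\pi}\,\frac{x_1\,dx_2-x_2\,dx_1}{q(x)}$$
for a positive definite quadratic form $q$. The elliptic forms are the
pull-backs of $d\theta/2\pi$ by elements of $SL_2(\R)$. They make up a
two-parameter family.

\begin{thm}\label{thm:main}
Let $\Go$ be a smooth real 1-form on $S^1$ with $\int\Go=1$, and fix any
angle map. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The product $*_\Go$ is associative for every Poisson structure
on every $\R^d$.
\item[(b)] The product $*_\Go$ is associative for every symplectic
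structure on every $\R^{2m}$ which is constant outside a compact set.
\item[(c)] The weights of all hidden faces are zero.
\item[(d)] The form $\Go$ is elliptic.
\end{itemize}
\end{thm}

No positivity or symmetry of $\Go$ is assumed. Thus all forms quantize the
linear Poisson structures, while only the standard one, up to a linear
change of coordinates in the plane, quantizes all of them. In particular,
a form which vanishes somewhere always fails. This includes the smooth
forms concentrated near a point, whose weights approximate the counts of
configurations used in \cite{Po}.

The implications (d)$\Rightarrow$(c)$\Rightarrow$(a) follow at once from
\cite{Ko}, and the new one is (b)$\Rightarrow$(d). In Section
\ref{sec:graphs} we extract identities for single graphs from
associativity, using small perturbations of a constant symplectic
structure. In Section \ref{sec:triangles} we show that the integral over
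a small triangle detects the sign of a Jacobian. This turns integrals of
forms into integrals of their absolute values, and is the source of all
positivity in the proof. Section \ref{sec:sym} proves
(c)$\Rightarrow$(d) for forms invariant under the antipodal map. Section
\ref{sec:quant} reduces the general case to this one.

\subsection{Related problems}
The structures used in Section \ref{sec:graphs} are not polynomial, and
the theorem does not say which forms work for quadratic Poisson
structures, a case raised in \cite{Po}. Nor does the proof bound, in
general, the order in $\hbar$ at which associativity fails. Finally, the
theorem is false for complex-valued forms (see Section
\ref{sub:examples}), and it would be interesting to classify those.

\section{Graphs and differential operators}\label{sec:graphs}

\subsection{Weights of hidden faces}
Write $\Go=\rho(x)\det(x,dx)$, where $\rho$ is homogeneous of degree $-2$
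on $\R^2\smallsetminus0$. Let $\Go^-$ be the pull-back of $\Go$ by
$x\mapsto-x$. We call $\Go$ \emph{symmetric} if $\Go^-=\Go$. For a
function or a form $\Gb$ on $S^1$, denote by $\Gb_{xy}$ its pull-back by
the map $(x,y)\mapsto y-x$.

Let $C_n$ be the space of configurations of $n\ge2$ distinct points of
$\R^2$ modulo translations and positive dilations. It has dimension $2n-3$
and a compactification with corners to which the directions of all edges
extend smoothly \cite[Section 5]{Ko}. Our graphs have directed, ordered
edges and no looped edges. For a graph $\GG$ on $n$ vertices let $\Go_\GG$
be the product of the forms $\Go_{jk}$ over its edges $j\to k$. If there
are $2n-3$ edges, put
$$c_\GG=\int_{C_n}\Go_\GG .$$
Condition (c) means that $c_\GG=0$ whenever $n\ge3$. For dimension
reasons, $\Go_\GG\ne0$ is possible only if any $k\ge2$ vertices span at
most $2k-3$ edges.

We will often use the following \emph{moment principle}. Let $\Gb$ be an
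absolutely integrable top degree form and $F_1,\dots,F_N$ bounded real
functions. If $\int g(F_1,\dots,F_N)\,\Gb=0$ for all polynomials $g$, then
the same holds for all bounded Borel functions $g$. Indeed, a compactly
supported signed measure on $\R^N$ is determined by its moments.

\subsection{The obstruction to associativity}
As in \cite{Po}, an angle map is a smooth map to $S^1$ from the
compactified space of ordered pairs of points in the upper half-plane. It
gives the direction of the edge on the face where the two points collide,
and it is constant on the face where the first point lies on the real
line. (Measuring directions from another axis does not affect Theorem
\ref{thm:main}.)

View polyvector fields as functions of $x^i$ and of odd variables
$\psi_i$. On the $n$-fold tensor product let $D_{jk}$ be the odd operator
which applies $\dd/\dd\psi_i$ to the $j$-th factor and $\dd/\dd x^i$ to
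the $k$-th one, and sums over $i$. For a bivector field $\Ga$ define a
trivector field
$$\cO_n(\Ga)=\int_{C_n}\exp\Big(\sum_{j\ne k}\Go_{jk}D_{jk}\Big)\,
\Ga^{\otimes n},$$
where the $n$ factors are multiplied together at the end. This is a sum
over graphs with coefficients $\pm c_\GG$.

\begin{prop}[cf.\ \cite{Ko,Sh,Me}]\label{prop:obs}
For a Poisson structure $\Ga$, the product $*_\Go$ is associative if and
only if $\cO_n(\Ga)=0$ for all $n\ge3$.
\end{prop}
\begin{proof}
Let $\cU_k$ be Kontsevich's maps from polyvector fields to
polydifferential operators, with the weights defined by $\Go$. Apply the
Stokes formula to the configuration spaces with three points on the real
line, as in \cite[Section 6.4]{Ko}. The special choice of the form enters
that argument only through Lemma 6.6. The faces where points collapse to
the real line give the associator. A face where $n$ points collide in the
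interior gives the factor $c_\GG$ for the collapsing subgraph. Hence the
associator equals
$$\sum_{n\ge2}\sum_{k\ge0}\pm\frac{\hbar^{n+k}}{n!\,k!}\,
\cU_{k+1}(\cO_n(\Ga),\Ga,\dots,\Ga).$$
Here $\cO_2(\Ga)$ is a multiple of $[\Ga,\Ga]=0$. The map $\cU_1$ is the
Hochschild--Kostant--Rosenberg map, which is injective. So the first
non-zero $\cO_n(\Ga)$, if there is one, gives a non-zero term of the
associator.
\end{proof}

\subsection{Example: a vertex with two outgoing edges}
Fix points $z_j\ne z_k$ and let $\theta$ be the direction of $z_k-z_j$.
The directions $\varphi,\psi$ from a point $c$ to $z_j,z_k$ are
coordinates on each of the two half-planes bounded by the line $z_jz_k$.
They are positively oriented on the left one and negatively on the right
one. Thus for 1-forms $\Gb,\gamma$ on $S^1$ we have
$$\int_c\Gb_{cj}\wedge\gamma_{ck}=
\iint_{\theta-\pi<\varphi<\psi<\theta}\Gb(\varphi)\gamma(\psi)-
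\iint_{\theta<\psi<\varphi<\theta+\pi}\Gb(\varphi)\gamma(\psi).$$
We need two cases of this formula. The first is
\begin{equation}\label{eq:f}
\int_c\Go_{cj}\wedge\Go_{ck}=-f_{jk},\qquad\text{where}\quad
f(\theta)=\int_\theta^{\theta+\pi}\Go-\frac12 .
\end{equation}
The second is
\begin{equation}\label{eq:leaf}
\int_c dH_{cj}\wedge\gamma_{ck}=-H_{kj}\qquad\text{if}\quad
\int\gamma=1,\quad\int H\gamma=0 .
\end{equation}

The function $f$ is odd under the antipodal map, and $df=\Go^--\Go$. So
$\Go$ is symmetric exactly when $f=0$. Put
$$Z=\{f=0\},\qquad\Go^0=\one_Z\,\Go .$$
Since $Z=-Z$ and $df=0$ almost everywhere on $Z$, the bounded measurable
form $\Go^0$ is symmetric. We identify forms which agree almost
everywhere.

\subsection{Testing the obstruction on symplectic structures}
Call a splitting $A\sqcup B$ of the edges of a graph \emph{good} if $A$ is
a forest (with directions ignored), and at most one edge of $A$ and at
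most one edge of $B$ start in each vertex.

\begin{prop}\label{prop:test}
Suppose that condition {\rm(b)} holds. Then $\int\Go^0=1$ and
$\int f\Go=0$. Moreover, let $A\sqcup B$ be a good splitting of a graph
with $m\ge3$ vertices and $2m-3$ edges. Then
\begin{equation}\label{eq:test}
\int_{C_m}g\;\Go^0_A\wedge\Go_B=0
\end{equation}
for every bounded Borel function $g$ of the values $f_{jk}$,
$1\le j<k\le m$.
\end{prop}
\begin{proof}
Take a skew-symmetric matrix $(s_{jk})$ and an invertible matrix
$(r_{jk})$, both real and of size $m\ge2$. On $\R^{2m}$ put
$$\Ga_0=\sum_{j<k\le m}s_{jk}\,\dd_j\wedge\dd_k+
\sum_{j\le m}\dd_j\wedge\dd_{m+j},$$
$$u_j=\Ga_0(dx^j,\cdot)=\dd_{m+j}+\sum_{k\le m}s_{jk}\dd_k,\qquad
v_j=\sum_{k\le m}r_{jk}\dd_k\qquad(1\le j\le m).$$
The vectors $u_j,v_j$ form a basis. For the symplectic form $\Omega_0$
inverse to $\Ga_0$ we have $\Omega_0(u_j,u_k)=\pm s_{jk}$,
$\Omega_0(v_j,u_k)=\pm r_{jk}$ and $\Omega_0(v_j,v_k)=0$. Let $\chi$ be a
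compactly supported function equal to $1$ near the origin. For small
$t_1,\dots,t_m$ the form
$$\Omega_0+\sum_jt_j\,d\big(\chi\,e^{x^j}\,\Omega_0(v_j,\cdot)\big)$$
is symplectic. Let $\Ga_t$ be its inverse, and expand it near the origin
as a geometric series. The coefficient of $t_j$ is
$\pm e^{x^j}u_j\wedge v_j$. More generally, the coefficient $\Ga_K$ of
$\prod_{j\in K}t_j$ is $\exp(\sum_{j\in K}x^j)$ times a combination of
wedge products of two basis vectors, whose coefficients are homogeneous
polynomials of degree $|K|-1$ in $s,r$.

By Proposition \ref{prop:obs}, the coefficient of $t_1\cdots t_m$ in
$\cO_n(\Ga_t)$ at the origin is zero for every $n\ge3$. It is a sum over
the partitions of $\{1,\dots,m\}$, say into $l$ blocks $K$, and over
graphs in which $l$ vertices carry the $\Ga_K$ and the others carry
$\Ga_0$. No edge can end in a vertex carrying $\Ga_0$. If $l=1$, the
graph then has at most $n-1<2n-3$ distinct edges and contributes nothing.
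If $l\ge2$, a vertex carrying $\Ga_0$ must have edges to two different
blocks $K,K'$. By \eqref{eq:f}, integrating over it gives the factor
$\pm f_{KK'}\sum_{j\in K,k\in K'}s_{jk}$. When we divide by $n!$ and sum
over $n\ge3$, these factors add up to an exponential (with $1$ subtracted
if $l=2$). What remains is an integral over $C_l$, for a graph with $2l-3$
edges. Each of these edges gives a factor linear in $s,r$. So, apart from
the exponential, the contribution has degree $(m-l)+(2l-3)$ in $s,r$.

For the partition into single elements, an edge $j\to k$ replaces either
$u_j$ by $s_{jk}$ or $v_j$ by $r_{jk}$. Let $m\ge3$, and let $T$ be the
set of vertices where the edges of $A$ start. Take the component of our
trivector along the wedge product of the $u_j$ with $j\notin T$ and the
$v_j$ for which no edge of $B$ starts in $j$. In it, take the coefficient
of the monomial $\prod_{(j\to k)\in B}r_{jk}$. We obtain
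\begin{equation}\label{eq:top}
\int_{C_m}\exp\Big(\pm\sum_{j<k}s_{jk}f_{jk}\Big)\,\Go_B\wedge
\bigwedge_{j\in T}\Big(\sum_ks_{jk}\Go_{jk}\Big)=\sum_\nu P_\nu(s)E_\nu(s).
\end{equation}
The finite sum on the right comes from the partitions with $l<m$. In it
$P_\nu$ is a polynomial of degree less than $|A|$, and $E_\nu$ is an
entire function which is bounded for imaginary $s$. By analyticity
\eqref{eq:top} holds for complex $s$.

Put $s_e=i\sigma_e$ for each pair $e$ of vertices, with $\sigma_e$ real.
Fix $\sigma_e$ for the pairs not in $A$. Divide \eqref{eq:top} by
$\prod_{e\in A}\sigma_e$ and average over $\sigma_e\in[R,2R]$, $e\in A$.
In a forest the numbers of edges starting in the vertices determine the
directions of all edges. Hence the only term of degree $|A|$ in these
variables is the one containing $\Go_B\wedge\Go_A$, and all other terms
are $O(1/R)$. As $R\to\infty$, the average of $\exp(\pm i\sigma_ef_e)$
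tends boundedly to $\one_{\{f_e=0\}}$; this is Wiener's classical way of
detecting the atoms of a measure. We get \eqref{eq:test} for
$g=\exp(\pm i\sum_{e\notin A}\sigma_ef_e)$. The uniqueness theorem for
Fourier transforms gives it for all bounded Borel $g$, since $f_e=0$ for
$e\in A$ wherever $\Go^0_A\ne0$.

For $m=2$, take $A$ empty and $B=\{1\to2\}$. The same computation gives
\begin{equation}\label{eq:two}
\int_{S^1}f^{\,n-2}\,\Go=0\qquad(n\ge3).
\end{equation}
By the moment principle, $\int g(f)\Go=g(0)$ for every bounded Borel $g$.
In particular $\int\Go^0=1$.
\end{proof}

\section{Configuration spaces of small triangles}\label{sec:triangles}

In this section $\Go^0=\rho^0(x)\det(x,dx)$ may be any bounded measurable
symmetric form with $\int\Go^0=1$.

\subsection{Triangles near a level curve}
Let $F$ be a smooth function on the plane with finitely many punctures,
and let $I$ be a closed interval of its regular values. We assume that
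either $F^{-1}(I)$ is compact, or $F(z)=G(z-a)$ for a smooth function $G$
on $S^1$. In the second case the level curves are finite unions of rays.
In both cases the following two properties hold.
\begin{itemize}
\item[(i)] The total variation of $\arg(x-z)$, as $x$ runs over a level
curve $F=t$, is bounded independently of $t\in I$ and $z\in\R^2$. This is
clear for rays. For a compact family of smooth closed curves it is the
classical bound on the kernel of the double layer potential.
\item[(ii)] Fix $z$ with $F(z)$ in the interior of $I$. For small $\Ge$,
the part of the strip $\Sigma_\Ge=\{|F-F(z)|\le\Ge\}$ within distance $r$
of $z$ has area at most $C\Ge(r+r^2)$.
\end{itemize}

Let $I'$ be a closed interval in the interior of $I$, and let
$F(z)\in I'$. Put $h_1=(F(x)-F(z))/\Ge$ and $h_2=(F(y)-F(z))/\Ge$, and
consider the following 4-form in the variables $x,y$:
$$\tau_\Ge=\one_{\{0<h_2<h_1<1\}}\;dh_1\wedge\Go^0_{zx}\wedge
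\Go^0_{xy}\wedge\Go^0_{yz}.$$
Let $\xi$ be the differential of $F$ at $z$. Denote by $\tau$ the same
form, in variables $X,Y$, with $F$ replaced by $\xi$, $z=0$ and $\Ge=1$.

\begin{lem}\label{lem:loc}
The integrals $\int|\tau_\Ge|$ are bounded uniformly in $z\in F^{-1}(I')$
and small $\Ge$. Let $\phi_\Ge(x,y)$ be uniformly bounded Borel functions
such that $\phi_\Ge(z+\Ge X,z+\Ge Y)\to\phi(X,Y)$ almost everywhere on
the support of $\tau$. Then $\int\phi_\Ge\tau_\Ge\to\int\phi\,\tau$ as
$\Ge\to0$.
\end{lem}
\begin{proof}
The form $dh_1\wedge\Go^0_{zx}$ involves only $x$. Therefore
$|\tau_\Ge|\le C\,\mu_\Ge(dx)\,\nu_x(dy)$ on $\Sigma_\Ge\times\Sigma_\Ge$,
where
$$\mu_\Ge=|dh_1\wedge d\arg(x-z)|,\qquad
\nu_x=|d\arg(y-x)\wedge d\arg(y-z)|.$$
By (i), the mass $\mu_\Ge(\Sigma_\Ge)$ is uniformly bounded. The measure
$\nu_x$ is the image of one fixed finite absolutely continuous measure
under the similarity taking $0,1$ to $z,x$. This proves the first claim.

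Suppose that $|x-z|\ge R\Ge$. By (ii), the preimage of $\Sigma_\Ge$ under
this similarity meets the disc of radius $R'$ about $0$ in a set of area
at most $C(R'/R+\Ge R'^2)$. Hence $\nu_x(\Sigma_\Ge)$ is uniformly small
if $R$ is large and $\Ge$ is small. If $|x-z|\le R\Ge$, then the set
$|y-z|\ge R'\Ge$ has uniformly small $\nu_x$-measure for $R'\gg R$. So,
up to an arbitrarily small error, we may integrate over a bounded region
in the variables $X=(x-z)/\Ge$, $Y=(y-z)/\Ge$. The same is true of the
integrable form $\tau$. On such a region $h_1\to\xi(X)$ and
$h_2\to\xi(Y)$ together with their derivatives, and the forms $\Go^0$ are
invariant under the rescaling. Dominated convergence finishes the proof.
\end{proof}

\subsection{The limit integral}\label{sub:limit}
Choose linear coordinates of determinant $1$ in which $\xi$ is the second
coordinate, and put $\varrho(u)=\rho^0(u,1)$. Then $\int\varrho=1/2$. The
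region $0<\xi(Y)<\xi(X)<1$ has global coordinates $h,\lambda\in(0,1)$ and
$v,w\in\R$, given by
$$Y=\lambda h\,(v,1),\qquad X-Y=(1-\lambda)h\,(w,1).$$
Here $X=h\,(u,1)$ with $u=\lambda v+(1-\lambda)w$. The three edges of the
triangle have slopes $u,w,v$, so
\begin{equation}\label{eq:tau}
\tau=\pm(v-w)\,\varrho(u)\varrho(v)\varrho(w)\,dh\,d\lambda\,dv\,dw ,
\end{equation}
with a sign which does not depend on $\xi$.

Let $\Psi$ be another smooth function, let $\Phi=(F,\Psi)$, and put
$$\Delta=\sgn\det\big(\Phi(x)-\Phi(z),\,\Phi(y)-\Phi(z)\big).$$
Note that $\det(X,Y)$ has the sign of $w-v$. The integral of
$|v-w|\,\varrho(u)\varrho(v)\varrho(w)$ in $\lambda,v,w$ is the integral
of $\varrho(u)\varrho(v)\varrho(w)$ over the triples in which $u$ lies
between $v$ and $w$. By symmetry this equals $\frac13(\frac12)^3$,
whatever the signs of $\varrho$. Thus Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:sign}
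\lim_{\Ge\to0}\int\Delta\,\tau_\Ge=\pm\frac1{24}\,\sgn\det d\Phi(z)
\qquad\text{if }\det d\Phi(z)\ne0,
\end{equation}
again with a universal sign. It also gives, for $0<\delta<1$,
\begin{equation}\label{eq:J}
\lim_{\Ge\to0}\int\one_{\{h_2<\delta h_1\}}\tau_\Ge
=\pm\int_0^\delta J(\lambda,\xi)\,d\lambda,
\end{equation}
where
$J(\lambda,\xi)=\iint(v-w)\varrho(u)\varrho(v)\varrho(w)\,dv\,dw$.
Multiplying $\xi$ by a positive number does not change $J$.

\subsection{Two pencils of lines}
Here is the first use of \eqref{eq:sign}. We think of the product
$\Gb\Gb'$ of two 1-forms on $S^1$ as the product of their densities.

\begin{prop}\label{prop:pencils}
Let $G,H,H'$ be smooth real functions and $\Gb,\Gb'$ smooth real 1-forms
on $S^1$. Assume that $G$ and $\Gb\Gb'$ are invariant under the antipodal
map, and that $dH\,dH'$ has the same sign as $\Gb\Gb'$ wherever $dG\ne0$.
Denote the points of $C_5$ by $a,b,z,x,y$, and suppose that
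\begin{equation}\label{eq:pencils}
\int_{C_5}g\;\Go^0_{ab}\wedge\Gb_{az}\wedge dG_{bz}\wedge\Gb'_{ax}\wedge
\Go^0_{zx}\wedge\Go^0_{xy}\wedge\Go^0_{yz}=0
\end{equation}
for every polynomial $g$ in the values of $G,H,H'$ on pairs of points.
Then $\Gb\Gb'=0$ wherever $dG\ne0$.
\end{prop}
\begin{proof}
Let $I$ be a closed interval of regular values in the range of $G$, and
take $I'$ as above. Normalize the configurations by $a=0$, $|b|=1$, and
put $F(z)=G_{az}$, $\Psi(z)=G_{bz}$. By the moment principle we may take
$$g=\Ge^{-1}\,\one_{I'}(F(z))\,\one_{I'}(\Psi(z))\,
\one_{\{0<h_2<h_1<1\}}\,\Delta\,
\sgn\big((H_{ax}-H_{az})(H'_{ax}-H'_{az})\big).$$
On $G^{-1}(I)$ write $\Gb=p\,dG$ and $\Gb'=p'\,dG$. For $x=z+\Ge X$ with
$\xi(X)>0$, the last factor of $g$ multiplied by $p_{az}\,p'_{ax}$ tends
to $|pp'|_{az}$. Integrate first over $x,y$, and apply Lemma
\ref{lem:loc}, the computation \eqref{eq:sign} and dominated convergence.
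We get
$$\int_b\Go^0_{ab}\int_z\one_{I'}(F)\,\one_{I'}(\Psi)\,|pp'|_{az}\,
|dF\wedge d\Psi|=0 .$$
A generic line through $a$ meets a generic line through $b$ in exactly
one point. Hence the inner integral does not depend on $b$, and equals
$$\int_{\RP}\one_{I'}(G)\,|pp'|\,|dG|\cdot\int_{\RP}\one_{I'}(G)\,|dG| .$$
As $\int\Go^0=1$, we conclude that $pp'=0$ on $G^{-1}(I')$. By Sard's
theorem, the union of such sets is dense in $\{dG\ne0\}$.
\end{proof}

\section{Symmetric forms}\label{sec:sym}

Throughout this section $\Go$ is smooth and symmetric, and all weights
$c_\GG$ with at least three vertices are zero. We use the results of
Section \ref{sec:triangles} with $\Go^0=\Go$. Our goal is

\begin{thm}\label{thm:sym}
Under these assumptions $\Go$ is elliptic.
\end{thm}

\subsection{Graph forms}
Let $\GG$ have $m\ge2$ external and $k\ge0$ internal vertices. Integrating
$\Go_\GG$ over the internal points gives a smooth form on $C_m$. We call
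linear combinations of such forms \emph{graph forms}, and those of degree
zero \emph{graph functions}. This construction is from \cite{Ko2}; see
also \cite{LV}. Graph forms are clearly closed under products, pull-backs
by forgetful maps, and integration over external points. They are also
closed under $d$. Indeed, by the fibrewise Stokes formula the differential
is a sum over the faces of the compactified fibre, and each face
contributes a weight $c_{\GG'}$ times a graph form.

If $\GG$ has $2k$ edges, consider the map from the fibre to $(\RP)^{2k}$
given by the directions of the edges. As is familiar from parallel
drawings of frameworks, prescribing these directions imposes linear
equations on the internal points. So a point of $(\RP)^{2k}$ has at most
one regular preimage. Since $\Go$ descends to $\RP$, the integral of
$|\Go_\GG|$ over the fibre is at most $(\frac12\int|\Go|)^{2k}$. In
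particular graph functions are bounded, and the moment principle applies
to them.

\begin{lem}\label{lem:two}
The graph function $G$ on $C_2$ defined by a graph with at least one
internal vertex is zero.
\end{lem}
\begin{proof}
Rotation by $\pi$ shows that $G$ is even. Apply Proposition
\ref{prop:pencils} with $H=H'=G$ and $\Gb=\Gb'=dG$. The integrals
\eqref{eq:pencils} are combinations of weights of graphs with at least
five vertices, so they vanish. Hence $G$ is constant. Its value
$\int G\Go$ is the weight of a graph with at least three vertices.
\end{proof}

\subsection{A criterion for ellipticity}
The vector field $E(x)=\rho(x)x$ is odd and homogeneous of degree $-1$,
and $\Go=\det(E(x),dx)$. Identify vectors and covectors by the Euclidean
product. In polar coordinates one finds that the Fourier transform of $E$
is $-iV$, where
\begin{equation}\label{eq:V}
V(\xi)=\text{p.v.}\int_{S^1}\frac{x}{\xi\cdot x}\;\Go(x).
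\end{equation}
The field $V$ is real, odd, homogeneous of degree $-1$ and smooth away
from the origin, and $\xi\cdot V(\xi)=1$. By Euler's identity there is a
smooth even function $\kappa$ such that
$$\det\big(V(\xi),\dd_\eta V(\xi)\big)=\kappa(\xi)\det(\xi,\eta)
\qquad\text{for all }\eta.$$
It vanishes where the direction of $V$ is stationary. Since
$\xi\cdot V>0$, this direction makes a full turn along the unit circle,
so $\kappa$ is not identically zero.

\begin{lem}\label{lem:crit}
Suppose that $\det(V(\xi),L\xi)=0$ wherever $\kappa(\xi)\ne0$, for some
real matrix $L\ne0$. Then $\Go$ is elliptic.
\end{lem}
\begin{proof}
Let $O$ be the non-empty open subset of the unit circle on which
$\kappa\ne0$. The direction of $V$ is not constant on any arc of $O$, so
$L$ is invertible. From $\xi\cdot V=1$ we get $V=L\xi/q(\xi)$ on $O$,
where $q(\xi)=\xi\cdot L\xi\ne0$. Then $\kappa=\det L/q^2$ on $O$. This is
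bounded away from zero, so $O$ is closed, and hence is the whole circle.
Thus $q$ is definite. The Fourier transform of $\xi_j/|\xi|^2$ is a
multiple of $x_j/|x|^2$. By a linear change of variables,
$E(x)=L'x/q'(x)$ for a matrix $L'$ and a definite form $q'$. As $E(x)$ is
parallel to $x$, the matrix $L'$ is scalar. The condition $\int\Go=1$
fixes the constant.
\end{proof}

\subsection{The wheel with three spokes}
We will verify this criterion by studying a single graph function:
$$W(a,b,c)=\int_{x,y,z}\Go_{xa}\wedge\Go_{yb}\wedge\Go_{zc}\wedge
\Go_{xy}\wedge\Go_{yz}\wedge\Go_{zx}.$$

\begin{lem}\label{lem:proper}
For fixed $a\ne b$, $W(a,b,c)$ tends to zero as $c$ tends to $a$, to $b$,
or to infinity.
\end{lem}
\begin{proof}
We show that $W$ is continuous at each triple $(a,b,c)$ whose points are
not all equal. Write $W$ as the integral over $(\RP)^6$, against the
product of six copies of $\Go$, of the sign of the Jacobian at the regular
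preimage (zero if there is none). The matrix of the linear system for
$x,y,z$ does not depend on $a,b,c$. An infinitesimal motion of a
non-degenerate triangle which preserves the directions of its sides is a
translation or a homothety. So the system is non-degenerate at a
configuration whose three spoke lines are neither concurrent nor parallel.
Such a configuration, with all six edges non-zero, exists unless $a=b=c$.
The determinant and the edge vectors are rational functions of the
directions, so they are non-zero for almost all directions. For these
directions the sign of the Jacobian is constant near $(a,b,c)$, and
continuity follows by dominated convergence.

When exactly two of the points coincide, $W$ is a graph function on $C_2$,
hence zero by Lemma \ref{lem:two}. The limit $c\to\infty$ reduces by
rescaling to the case $a=b$.
\end{proof}

\subsection{The case of a vanishing wheel}
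Suppose first that $W$ is identically zero. Let
$\gamma_1,\gamma_2,\gamma_3$ be Schwartz functions whose Fourier
transforms have compact support not containing $0$. Put $A_j=\gamma_j*E$
and
$$k_j(x,y)=\det\big(A_j(x),E(x-y)\big).$$
Integrate $W$ against $\gamma_1(a)\gamma_2(b)\gamma_3(c)$. The spokes
become the forms $\det(A_j,d\,\cdot\,)$. Each vertex of the triangle needs
one more differential, and there are two ways for the three sides to
supply them. These differ by a cyclic, hence even, permutation. So
$$\tr(k_1k_2k_3)+\tr(k_2k_1k_3)=0,$$
where $\tr(k_1k_2k_3)=\int k_1(x,y)k_2(y,z)k_3(z,x)\,dx\,dy\,dz$.

Put $D(p,\xi)=\det(V(p),V(\xi))$. For non-zero vectors with
$p_1+p_2+p_3=0$ let
$$T(p_1,p_2,p_3)=\int_{\R^2}D(p_3,\xi)\,D(p_2,\xi+p_3)\,
D(p_1,\xi-p_1)\,d\xi .$$
Up to a non-zero constant, $\tr(k_1k_2k_3)$ is the integral of
$T\prod_j\hat\gamma_j(p_j)$ over $p_1+p_2+p_3=0$. This is the usual
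Fourier formula for a trace. To justify it, approximate $E$ by Schwartz
fields which are $O(1/|x|)$ uniformly and whose Fourier transforms are
$O(1/|\xi|)$ uniformly; both sides converge by domination. Since $T$ is
continuous and the $\gamma_j$ are arbitrary,
\begin{equation}\label{eq:T}
T(p_1,p_2,p_3)+T(p_2,p_1,p_3)=0 .
\end{equation}

Now let $p_3=\Ge p$ with $\Ge\to0$, while $p_1,p_2$ stay in a compact set
of non-zero vectors. The function $\eta(\xi)=D(p_1,\xi-p_1)$ vanishes at
$0$, and
$$\eta(\xi)=\kappa(p_1)\det(p_1,\xi)+O(|\xi|^2).$$
Put $T_0(p_1,p_2)=\int D(p,\xi)D(p_2,\xi)\eta(\xi)\,d\xi$. The
substitution $\xi=p_1\zeta$ (a product of complex numbers) fixes the
singularities, and shows that $T_0$ is smooth in $p_1,p_2$. We have
$$\Ge T-T_0=\int D(p,\xi)\big(D(p_2,\xi+\Ge p)-D(p_2,\xi)\big)
\eta(\xi)\,d\xi .$$
The regions $|\xi|\le2\Ge|p|$ and $|\xi|\ge|p_1|/2$ contribute $O(\Ge)$.
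Between them, the difference in brackets is
$\Ge\det(V(p_2),\dd_pV(\xi))+O(\Ge^2|\xi|^{-3})$. The error terms here and
in $\eta$ again contribute $O(\Ge)$. The main term is homogeneous of
degree $-2$ in $\xi$. Therefore
$$\Ge\,T(p_1,p_2,\Ge p)=T_0(p_1,p_2)+
\Ge\log\frac1\Ge\;\kappa(p_1)\,N_p\big(V(p_2),p_1\big)+O(\Ge),$$
where $N_p$ is the bilinear form
$$N_p(w,c)=\int_{|\xi|=1}D(p,\xi)\,\det\big(w,\dd_pV(\xi)\big)
\det(c,\xi)\,d\theta .$$
Take $p_1=c$ and $p_2=-c-\Ge p$ in \eqref{eq:T}. The coefficients of
$\Ge\log(1/\Ge)$ in the two terms are equal, so
$$\kappa(c)\,N_p\big(V(c),c\big)=0\qquad\text{for all }p,c\ne0.$$

If $N_p\ne0$ for some $p$, write $N_p(w,c)=\det(w,Lc)$ and apply Lemma
\ref{lem:crit}. Otherwise the trace of every $N_p$ is zero. Differentiating
$\xi\cdot V=1$ gives $\xi\cdot\dd_pV=-p\cdot V$, so this trace equals
$$-\int_{|\xi|=1}D(p,\xi)\,\big(p\cdot V(\xi)\big)\,d\theta
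=-\det\big(V(p),Qp\big),\qquad Q=\int_{|\xi|=1}VV^{t}\,d\theta .$$
The matrix $Q$ is positive definite, and Lemma \ref{lem:crit} applies with
$L=Q$. In both cases $\Go$ is elliptic.

\subsection{The case of a non-vanishing wheel}
Suppose now that $F(z)=W(a,b,z)$ is not identically zero for some
$a\ne b$, and fix these two points. By Lemma \ref{lem:proper} and Sard's
theorem, the range of $F$ contains an interval $I$ of regular values with
$F^{-1}(I)$ compact. Choose $I'$ as in Section \ref{sec:triangles}, and
let $\gamma$ be a connected component of a level curve $F=t$, with $t$ in
the interior of $I'$. It is a smooth closed curve.

\begin{lem}\label{lem:const}
Every graph function $\Psi(z)=\Psi(a,b,z)$ is constant on $\gamma$.
\end{lem}
\begin{proof}
Let $g$ be a polynomial in the values of $F$ and $\Psi$ at $z,x,y$. Then
$$\int_{z,x,y}g\;dF(z)\wedge d\Psi(z)\wedge dF(x)\wedge\Go_{zx}\wedge
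\Go_{xy}\wedge\Go_{yz}=0$$
by Lemma \ref{lem:two}. By the moment principle we may take
$g=\Ge^{-1}\one_{I'}(F(z))\one_{\{0<h_2<h_1<1\}}\Delta$. Letting
$\Ge\to0$ and using \eqref{eq:sign}, we get
$\int_{F^{-1}(I')}|dF\wedge d\Psi|=0$.
\end{proof}

Apply this lemma to the graph functions
$$z\mapsto\int_{x,y}g\big(F(x),F(y)\big)\,dF(x)\wedge\Go_{zx}\wedge
\Go_{xy}\wedge\Go_{yz},$$
where $g$ is a polynomial. By the moment principle, these integrals are
constant on $\gamma$ for bounded Borel $g$ as well. So the left hand side
of \eqref{eq:J} is constant on $\gamma$. Along a closed level curve the
covector $dF$ takes all directions. Hence
\begin{equation}\label{eq:indep}
\int_0^\delta J(\lambda,\xi)\,d\lambda\quad\text{does not depend on }\xi.
\end{equation}

\begin{lem}\label{lem:J0}
Let $M=\int_{|x|=1}\rho(x)^2\,xx^t\,d\theta$. Then
$$\lim_{\lambda\to0}J(\lambda,\xi)=\tfrac14\det\big(V(\xi),M\xi\big).$$
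\end{lem}
\begin{proof}
Use the coordinates of Section \ref{sub:limit}. As $\rho$ is smooth and
even, $\varrho(v)=c\,v^{-2}+O(|v|^{-3})$ at both ends of the line, with
the same constant $c$. Write
$$(v-w)\varrho(v)=c\,v^{-1}\one_{\{|v|\ge1\}}+e(v,w),\qquad
|e(v,w)|\le C\,\frac{1+|w|}{1+v^2}.$$
With $w'=(1-\lambda)w$, the first term contributes to $J$ the amount
$$c\int\varrho(w)\int_\lambda^\infty
\frac{\varrho(w'+s)-\varrho(w'-s)}{s}\,ds\,dw .$$
The inner integral converges absolutely and is uniformly bounded, so we
may pass to the limit $\lambda\to0$. The limit is zero, because
$\int\varrho(w)\varrho(w+s)\,dw$ is even in $s$.

For the second term let $\lambda\le1/2$. Where $|w|\ge4\lambda|v|$ we have
$|u|\ge|w|/4$, so the integrand is at most $C(1+v^2)^{-1}(1+|w|)^{-3}$.
The remaining region contributes at most
$C\int(1+v^2)^{-1}\log(1+4\lambda|v|)\,dv$, which tends to zero. Put
$m=\text{p.v.}\int v\varrho(v)\,dv$ and $M_k=\int w^k\varrho(w)^2\,dw$.
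Then
$$\lim_{\lambda\to0}J=\int\varrho(w)^2\int e(v,w)\,dv\,dw
=mM_0-\tfrac12M_1 .$$
The integrands in \eqref{eq:V} and in the definition of $M$ are invariant
under rescaling of $x$ (if $d\theta$ is written as $\det(x,dx)$). We may
therefore compute both on the lines $\xi(x)=\pm1$. This gives
$V(\xi)=(2m,1)$ and $M\xi=2(M_1,M_0)$, and the lemma follows.
\end{proof}

Divide \eqref{eq:indep} by $\delta$ and let $\delta\to0$. We find that
$\det(V(\xi),M\xi)$ is a constant $C_0$. If $R$ is the rotation by
$\pi/2$, then $\det(V(\xi),R\xi)=\xi\cdot V(\xi)=1$. So
$\det(V(\xi),L\xi)=0$ for $L=M-C_0R$. This matrix is not zero, since its
symmetric part $M$ has positive trace. By Lemma \ref{lem:crit}, $\Go$ is
elliptic. This completes the proof of Theorem \ref{thm:sym}. \qed

\section{Quantization of Poisson structures}\label{sec:quant}

\subsection{The symmetric part of a form}
We return to an arbitrary smooth real form $\Go$, with $f$, $Z$ and
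$\Go^0=\one_Z\Go$ as in Section \ref{sec:graphs}. In order to apply
Theorem \ref{thm:sym} to $\Go^0$, we must show that this form is smooth.

\begin{lem}\label{lem:smooth}
If condition {\rm(b)} holds, then $\Go^0$ agrees almost everywhere with a
smooth form.
\end{lem}
\begin{proof}
By Proposition \ref{prop:test}, $\int\Go^0=1$ and $\int f\Go=0$. So there
is a smooth function $H$ on $S^1$ with $dH=f\Go$ and $\int H\Go^0=0$. We
apply Proposition \ref{prop:pencils} with
$$G=f^2,\qquad\Gb=\Go,\qquad\Gb'=\Go^-,\qquad H'(\theta)=-H(\theta+\pi).$$
Here $dH\,dH'=f^2\,\Go\Go^-$, so only \eqref{eq:pencils} needs checking.

We have $\Gb'_{ax}=\Go_{xa}$ and $dG_{bz}=2f_{bz}(\Go_{zb}-\Go_{bz})$.
Consider the two graphs with
$$A=\{x\to z,\ y\to z,\ a\to b\},\qquad
B=\{y\to x,\ x\to a,\ a\to z,\ e\},$$
where $e$ is $z\to b$ or $b\to z$. Both splittings are good. The factor
$\one_Z$ on the edge $y\to x$ can be included in $g$, and the direction of
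an edge carrying $\Go^0$ does not matter. Thus \eqref{eq:test} gives
\eqref{eq:pencils} for polynomials in the values of $G$. To insert a
factor $H_{kj}$, add a new vertex $c$, add the edge $c\to k$ to $A$ and the
edge $c\to j$ to $B$, and multiply $g$ by $f_{cj}$. The splitting remains
good, and by \eqref{eq:leaf} the integral over $c$ is $\pm H_{kj}$. This
can be repeated any number of times, and $H'_{jk}=-H_{kj}$. So
\eqref{eq:pencils} holds.

It follows that $\Go\Go^-=0$ wherever $f\,df\ne0$. Let $Z'$ be the set of
non-isolated points of $Z$. It is closed and differs from $Z$ by a
countable set. Let $\theta$ be a boundary point of $Z'$. Since zeros of
$f$ accumulate at $\theta$, all derivatives of $f$ vanish there. So $\Go$
and $\Go^-$ have the same Taylor series at $\theta$. On the other hand,
$f$ is not identically zero near $\theta$, so points with $f\,df\ne0$ also
accumulate at $\theta$. Hence the Taylor series of $\Go\Go^-$ at $\theta$
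is zero, and then so is that of $\Go$. Thus $\Go$ vanishes to infinite
order on the boundary of $Z'$, and $\one_{Z'}\Go$ is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
An element of $SL_2(\R)$ acts on $C_n$ by a diffeomorphism isotopic to the
identity. So an elliptic form has the same weights $c_\GG$ as
$d\theta/2\pi$, and these vanish for $n\ge3$ by \cite[Lemma 6.6]{Ko}. This
proves (d)$\Rightarrow$(c). Proposition \ref{prop:obs} gives
(c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial.

Assume (b). By Proposition \ref{prop:test} and Lemma \ref{lem:smooth},
$\Go^0$ is a smooth symmetric form with integral $1$. Let $\GG$ be a graph
with $m\ge3$ vertices and $2m-3$ edges for which $\Go^0_\GG\ne0$. By a
theorem of Nash-Williams \cite{NW}, the edges of a graph split into two
forests whenever any $k$ vertices span at most $2(k-1)$ edges. This
applies to $\GG$. Choose a root in each tree and direct all edges towards
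the roots. The form $\Go^0_\GG$ does not change, and the splitting
$A\sqcup B$ becomes good. Taking $g=\prod_{e\in B}\one_{\{f_e=0\}}$ in
\eqref{eq:test}, we get $\int_{C_m}\Go^0_\GG=0$.

By Theorem \ref{thm:sym}, $\Go^0$ is elliptic. In particular it vanishes
nowhere, so the closed set $Z$ is the whole circle. Hence $\Go=\Go^0$ is
elliptic. \qed

\subsection{Examples}\label{sub:examples}
For some forms the failure is visible early. Let $\Go$ be non-negative and
not symmetric. Then $\int f^2\Go>0$. Otherwise $\Go$ and $\Go^-$ would both
vanish on $\{f\ne0\}$, so $df$ would vanish there, and $f$ would be zero.
Thus \eqref{eq:two} fails for $n=4$. It follows that $*_\Go$ is not
associative modulo $\hbar^5$ for some symplectic structure on $\R^4$. This
is the order of the obstruction in \cite{Sh,Di,Wi}.

The assumption that $\Go$ is real cannot be dropped. Let
$$\Go=\frac1{2\pi}\Big(1+\sum_{k=1}^Na_ke^{ik\theta}\Big)d\theta$$
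with arbitrary complex $a_k$. If we rotate $\Go$ by an angle $\varphi$, the
weight $c_\GG$ is a polynomial in $e^{i\varphi}$, whose constant term is
the weight for $d\theta/2\pi$. But rotations do not change the weight.
Hence all hidden faces have zero weight, and $*_\Go$ is associative for
every Poisson structure.

\begin{thebibliography}{ARTW}

\bibitem[ARTW]{ARTW} A.~Alekseev, C.~A.~Rossi, C.~Torossian,
T.~Willwacher, \emph{Logarithms and deformation quantization},
arXiv:1401.3200.

\bibitem[Di]{Di} G.~Dito, \emph{The necessity of wheels in universal
quantization formulas}, arXiv:1308.4386.

\bibitem[Ko1]{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem[Ko2]{Ko2} M.~Kontsevich, \emph{Operads and motives in deformation
quantization}, Lett. Math. Phys. \textbf{48} (1999), 35--72.

\bibitem[LV]{LV} P.~Lambrechts, I.~Voli\'c, \emph{Formality of the little
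$N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014).

\bibitem[Me]{Me} S.~A.~Merkulov, \emph{Exotic automorphisms of the
Schouten algebra of polyvector fields}, arXiv:0809.2385.

\bibitem[NW]{NW} C.~St.~J.~A.~Nash-Williams, \emph{Decomposition of finite
graphs into forests}, J. London Math. Soc. \textbf{39} (1964), 12.

\bibitem[Po]{Po} M.~Polyak, \emph{Quantization of linear Poisson
structures and degrees of maps}, arXiv:math/0210107.

\bibitem[Sh]{Sh} B.~Shoikhet, \emph{An $L_\infty$ algebra structure on
polyvector fields}, arXiv:0805.3363.

\bibitem[Wi]{Wi} T.~Willwacher, \emph{The obstruction to the existence of
a loopless star product}, arXiv:1309.7921.

\end{thebibliography}

\end{document}
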